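\documentclass[envcountsame,oribibl]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Hone}{\mathcal H^1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Lower bounds for the dual of Tarski's plank problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
It is shown that if sufficiently small discs together meet every line
that meets a planar convex body, then their diameters add up to more than
half of its perimeter. The factor $\frac12$ is best possible.
In particular, for small $\varepsilon$, more than $\pi/(2\varepsilon)$
discs of radius $\varepsilon$ are needed for the unit disc; the previous
bound, due to Richardson and Shepp, was $1.001/\varepsilon$.
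By the same method, more than $1.56\,n$ axis-parallel unit squares are
needed to meet all secants of a large $n\times n$ square, which improves
the constant $\frac43$ obtained by B\'ar\'any and F\"uredi in 1987.
\end{abstract}

\section{Introduction}

A family of sets \emph{blocks} a convex body $K\subseteq\R^2$ (a compact
convex set with interior points) if every line that meets $K$ meets a
member of the family. For instance, an $n\times n$ square is blocked by
the at most $2n$ unit cells on its diagonals.
How many translates of a given small set are needed to block $K$?
This question was raised in 1974 by L.~Fejes T\'oth~\cite{FT} as a dual of
Tarski's plank problem.

Let $C$ be a convex body symmetric about the origin. We call $p+dC$ a
\emph{copy} of $C$ with \emph{centre} $p$ and \emph{size} $d>0$.
Take the infimum of the total size of finite families that block $K$ and
consist of copies of size at most $\delta$, and let $b(K,C)$ be its limit
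as $\delta\to0$. We write $\bigcirc$ for the disc of diameter $1$ and
$\square$ for the axis-parallel square of side $1$.

Two cases have received most of the attention.
For the $n\times n$ square and unit cells, Fejes T\'oth conjectured that the
diagonals are essentially optimal, but Valtr~\cite{Valtr} found a blocking
family of fewer than $1.994\,n$ cells for large $n$.
The lower bound has been $\frac43n-O(1)$, by B\'ar\'any and
F\"uredi~\cite{BF}; see also Kern and Wanka~\cite{KW}.
The second case is the \emph{point goalie problem}, which asks for the least
number $N(\varepsilon)$ of discs of radius $\varepsilon$ that block a disc
of radius $1$. Here the starting point is the following estimate, whose
proof we recall in Section~\ref{sec:prelim}.

\begin{lemma}\label{lem:trivial}
$b(K,\bigcirc)\ge\frac1\pi\per K$ for every convex body $K$.
\end{lemma}

This gives $N(\varepsilon)\ge1/\varepsilon$. Richardson and
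Shepp~\cite{RS} showed that this is not asymptotically tight, by raising the
constant to $1.001$. We determine the best factor that can replace
$\frac1\pi$ in Lemma~\ref{lem:trivial} (Section~\ref{sec:discs}):

\begin{theorem}\label{thm:discs}
$b(K,\bigcirc)>\frac12\per K$ for every convex body $K$, and $\frac12$
cannot be replaced by a larger constant. In particular,
$N(\varepsilon)>\pi/(2\varepsilon)$ for all sufficiently small
$\varepsilon$.
\end{theorem}

Half the perimeter is also Jones' lower bound~\cite{Jones} on the length of
a system of \emph{curves} that blocks $K$. A disc meets $\pi/2$ times as many
lines as one of its diameters does, and the theorem says that Jones' bound
holds for small discs in spite of this. The same constant occurs in work of
Bezdek and L\'angi~\cite{BL}. They prove that the convex hull of $N$ discs
of radius $1$ has perimeter at most $2\pi+4(N-1)$ if each disc after the
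first meets the convex hull of the preceding ones, and they conjecture this
for all families that block their own convex hull.

The method applies to other shapes as well (Section~\ref{sec:squares}):

\begin{theorem}\label{thm:squares}
$b(\square,\square)\ge(\sqrt{17}-1)/2=1.5615\ldots$\,. In particular, for
large $n$, more than $1.56\,n$ axis-parallel unit squares are needed to
block an axis-parallel $n\times n$ square.
\end{theorem}

In both theorems the copies may overlap and may lie outside $K$.
We do not find the exact constants in the two classical cases.
For the square the constant is now between $1.56$ and $1.994$.
For the disc, $\varepsilon N(\varepsilon)$ is eventually between $\pi/2$ and
$2.4$, the upper bound coming from the blocking curves of Faber and
Mycielski~\cite{FM}.

The paper is organized as follows. In Section~\ref{sec:prelim} we recall
how to slice a measure by lines. Section~\ref{sec:lemmas} contains three
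lemmas on limits of blocking families, from which the theorems are derived in
Sections \ref{sec:discs} and~\ref{sec:squares}. The proofs of two of these
lemmas are deferred to Sections \ref{sec:heavy} and~\ref{sec:atoms}.
In the last section we solve the point goalie problem asymptotically for
discs centred on the boundary.

\section{Preliminaries: Projections and slices}\label{sec:prelim}

For $X\subseteq\R^2$ and $u\in\R^2$, let $X(u)=\{\ip xu:x\in X\}$.
We use $|\cdot|$ for the Lebesgue measure of a subset of $\R$, the Euclidean
norm of a vector, and the total mass of a measure. Length
(one-dimensional Hausdorff measure) is denoted by $\Hone$. Put
\[
 \|u\|=|C(u)|,\qquad U=\{u:\|u\|=1\},\qquad
 \ell(u,t)=\{x:\ip xu=t\}.
\]
The copy $p+dC$ meets $\ell(u,t)$ if and only if
$|\ip pu-t|\le d\|u\|/2$. The phrase ``almost every line'' refers to the
motion-invariant measure on lines.

\begin{proof}[of Lemma~\ref{lem:trivial}]
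The total size of a blocking family is at least $|K(u)|$ for each $u\in U$.
For $C=\bigcirc$ the set $U$ is the unit circle, and the average of $|K(u)|$
over it is $\frac1\pi\per K$ by Cauchy's formula. \qed
\end{proof}

Let $\mu$ be a finite Borel measure on $\R^2$. Let $\ell=\ell(u,t)$ with
$u\in U$, and write $y(x)=\ip xu-t$. We call $\ell$ \emph{regular} if there
is a finite measure $\nu_\ell$ on $\ell$, the \emph{slice} of $\mu$, such that
\begin{equation}\label{eq:slice}
 \lim_{r\to0+}\frac1r\int g\bigl(x,y(x)/r\bigr)\dd\mu(x)
 =\iint g(x,s)\dd\nu_\ell(x)\dd s
\end{equation}
for every bounded continuous $g\colon\R^2\times\R\to\R$ that vanishes for
large $|s|$. For each $u\in U$, the line $\ell(u,t)$ is regular for almost
every $t$. If $R_u$ is the union of these regular lines, then
\begin{equation}\label{eq:disint}
 \mu(X\cap R_u)=\int\nu_{\ell(u,t)}(X)\dd t
 \qquad\text{for all Borel sets }X.
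\end{equation}
These facts are standard; see \cite[Chapters 2 and 10]{Mattila}.
One disintegrates $\mu$ over its projection and applies the Lebesgue
differentiation theorem to the projections of $\psi\mu$, for $\psi=1$ and
for $\psi$ in a countable dense subset of $C_c(\R^2)$. The singular part of
the projection of $\mu$ does not appear in \eqref{eq:disint}, because it is
carried by values of $t$ where the derivative is infinite, and these give
lines that are not regular.

For $x\in\R^2$ and $u\in U$, let $m(x,u)=\nu_\ell(\{x\})$ if the line
$\ell$ through $x$ with normal $u$ is regular, and $m(x,u)=0$ otherwise.

\section{Three lemmas on limit measures}\label{sec:lemmas}

Let $\mathcal B_1,\mathcal B_2,\ldots$ be finite families of copies of $C$
that block $K$, with bounded total size and with largest size tending to $0$.
Let $\mu_k$ be the measure that puts mass $d$ at $p$ for each
$p+dC\in\mathcal B_k$. After passing to a subsequence, $\mu_k$ converges
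to a finite measure $\mu$ when tested against functions in $C_c(\R^2)$.
We call $\mu$ a \emph{limit measure}. By the definition of $b(K,C)$, there is
a limit measure with $|\mu|\le b(K,C)$.

The counting behind Lemma~\ref{lem:trivial} asks only for slices of
mass $1$. But copies that lie at different places along a line cannot share
the nearby lines among themselves without overlap, and the first lemma
quantifies this. Call a regular line $\ell$ \emph{heavy} if
$|\nu_\ell|\ge2$ or $\nu_\ell$ has an atom of mass at least $1$.

\begin{lemma}\label{lem:heavy}
For every limit measure, almost every line that meets $K$ is heavy.
\end{lemma}

So a factor of $2$ is lost except at atoms. The second lemma says that atoms
come only from curves, which determines how their mass varies with the
direction.

\begin{lemma}\label{lem:atoms}
Every finite Borel measure on $\R^2$ can be written as
$\mu=f\Hone|_E+\mu'$, where $E$ is a Borel subset of a countable union of
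Lipschitz curves, $f>0$ on $E$, and $\mu'(E)=0$, in such a way that for
$\mu$-almost every $x$ and almost every $u\in U$,
\[
 m(x,u)=
 \begin{cases}
  f(x)/|\ip{\tau(x)}u| &\text{if }x\in E,\\
  0 &\text{if }x\notin E.
 \end{cases}
\]
Here $\tau(x)$ is a unit vector along the approximate tangent of $E$ at $x$.
\end{lemma}

To combine the two, define $e\colon[0,\infty]\to[0,1]$ by $e(h)=h$ for
$h\le1$ and $e(h)=\frac12$ for $h>1$.

\begin{lemma}\label{lem:count}
Let $\mu$ be a limit measure, decomposed as in Lemma~\ref{lem:atoms}. Let $W$
be a probability measure on $U$ that is absolutely continuous with respect to
length, and put $H(p)=\int e(|\ip pu|)\dd W(u)$ for $p\in\R^2$. Then
\begin{equation}\label{eq:count}
 \int|K(u)|\dd W(u)\le
 \int_E H\bigl(\tau(x)/f(x)\bigr)\dd\mu(x)+\tfrac12|\mu'|.
\end{equation}
\end{lemma}

\begin{proof}
Every heavy line $\ell=\ell(u,t)$ satisfies
$\int e(1/m(x,u))\dd\nu_\ell(x)\ge1$. Indeed, an atom of mass at least $1$
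contributes exactly $1$; if there is none, the integrand is $\frac12$ and
$|\nu_\ell|\ge2$. By Lemma~\ref{lem:heavy} and \eqref{eq:disint},
integration over $t\in K(u)$ gives
\[
 |K(u)|\le\int e\bigl(1/m(x,u)\bigr)\dd\mu(x)
\]
for almost every $u$. Now integrate with respect to $W$ and use
Lemma~\ref{lem:atoms}. \qed
\end{proof}

\section{Proof of Theorem~\ref{thm:discs}}\label{sec:discs}

The argument has three steps.
\begin{enumerate}
\item For uniformly distributed directions, $H(p)$ is largest when $|p|=1$,
which corresponds to a chain of touching discs. This gives the bound with
$\ge$ in place of $>$.
\item In the case of equality, the limit measure is the length measure of
a set that almost no line meets twice. This is impossible.
\item Thin rectangles show that the factor is sharp.
\end{enumerate}

\begin{proof}[of Theorem~\ref{thm:discs}]
Take a limit measure with $|\mu|\le b(K,\bigcirc)$, and let $W$ be uniform on
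the unit circle. If $|p|\le1$, then $H(p)=2|p|/\pi$. If $|p|=1/\sin\omega$
with $0<\omega<\pi/2$, then
\[
 H(p)=\frac2\pi\biggl(\frac{1-\cos\omega}{\sin\omega}
       +\frac12\Bigl(\frac\pi2-\omega\Bigr)\biggr)
     =\frac2\pi\Bigl(\tan\frac\omega2-\frac\omega2+\frac\pi4\Bigr)
     <\frac2\pi,
\]
since the last bracket increases strictly with $\omega$ and equals $1$ at
$\pi/2$. Also $\frac12<\frac2\pi$. Thus \eqref{eq:count} gives
$\frac1\pi\per K\le\frac2\pi|\mu|$, and so $b(K,\bigcirc)\ge\frac12\per K$.

Suppose that equality holds. Then $\mu'=0$ and $f=1$ almost everywhere, so
$\mu=\Hone|_E$ and $\Hone(E)=\frac12\per K$. We rule this out by adapting
to rectifiable sets an argument given for segments by Kawamura, Moriyama,
Otachi and Pach \cite[Section~3]{KMOP}.
By Lemma~\ref{lem:heavy} and \eqref{eq:disint}, almost every line that meets
$K$ meets $E$. By Crofton's formula,
\[
 \iint\#\bigl(E\cap\ell(u,t)\bigr)\dd t\dd W(u)
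 =\frac2\pi\Hone(E)=\int|K(u)|\dd W(u).
\]
Hence almost every line meets $E$ at most once. The map that sends distinct
$x,x'\in E$ to the line $xx'$ has Jacobian
$|\sin\omega\sin\omega'|/|x-x'|$, where $\omega$ and $\omega'$ are the
angles between this line and the tangents at $x$ and $x'$. Its image is a null
set, so by the area formula the Jacobian vanishes almost everywhere. That is,
for almost every pair, one of the points lies on the tangent line at the other.

By Fubini's theorem, some line $\Lambda$ therefore has
$\Hone(E\cap\Lambda)>0$. The tangent at almost every point of $E\cap\Lambda$
is $\Lambda$. So for almost every $x'\in E\setminus\Lambda$, the tangent line
at $x'$ would have to contain almost all of $E\cap\Lambda$, which it cannot.
Thus $\Hone(E\setminus\Lambda)=0$. But the lines that cross $\Lambda$ outside
$E$ and meet the interior of $K$ have positive measure, and almost all of them
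miss $E$. This is a contradiction.

Finally, let $K$ be a $1\times w$ rectangle. It is blocked by one side of
length $1$ together with the two sides of length $w$. Covering these by small
discs gives $b(K,\bigcirc)\le1+2w$, while $\per K=2+2w$. Let $w\to0$. \qed
\end{proof}

\section{Proof of Theorem~\ref{thm:squares}}\label{sec:squares}

For squares we use only directions that are not too far from the diagonals.
Let $\beta=(\sqrt{17}-3)/2=0.5615\ldots$, so that $\beta^2+3\beta=2$, and put
\[
 \kappa=\frac\beta2=\frac{1-\beta}{1+\beta}=0.2807\ldots\,.
\]
Here $\|u\|=|u_1|+|u_2|$. Let $W$ be the distribution of
$u=\frac12(1+s,\pm(1-s))$, where $s$ is uniform in $[-\beta,\beta]$ and the
sign is uniform and independent of $s$. For $K=\square$ the left-hand side of
\eqref{eq:count} is $1$. Since $\frac12<1/(1+\beta)$, the bound
$b(\square,\square)\ge1+\beta$ follows once we show that $H(p)\le1/(1+\beta)$
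for all $p$.

By symmetry we may take $p=(A+B,A-B)$ with $0\le B\le A$. Then $\ip pu$ is
$A+Bs$ or $B+As$, according to the sign. Writing $\mathbf E$ for the average
over $s$, we have to prove that
\begin{equation}\label{eq:goal}
 J_1+J_2\le\kappa,
\end{equation}
where $J_1=\mathbf E\,e(|A+Bs|)-\frac12$ and
$J_2=\mathbf E\,e(|B+As|)-\frac12$.

First let $A+\beta B\le1$. Then all arguments of $e$ are at most $1$, so
$J_1+J_2$ is a convex function of $(A,B)$ on the triangle with vertices
$(0,0)$, $(1,0)$ and $(1,1)/(1+\beta)$. Its values at these vertices are $-1$,
$\beta/2$ and $(1-\beta)/(1+\beta)$, which proves \eqref{eq:goal}.
If $B=0$ and $A>1$, then $J_1=0$, and $J_2\le0$ by \eqref{eq:J} below.

It remains to treat $B=\lambda A$ with $0<\lambda\le1$ and
$A\ge A_1:=1/(1+\lambda\beta)$. Write $z_+=\max\{z,0\}$. The function
$\psi(z)=z(1-|z|)_+$ satisfies $\psi'(z)=1-2e(|z|)$ for $|z|\ne1$. Hence,
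whenever the denominators are nonzero,
\begin{equation}\label{eq:J}
 J_1=\frac{\psi(A-\beta B)-\psi(A+\beta B)}{4\beta B},\qquad
 J_2=\frac{\psi(B-\beta A)-\psi(B+\beta A)}{4\beta A}.
\end{equation}
Fix $\lambda$, regard these as functions of $A$, and put
$A_2=1/(\lambda+\beta)\ge A_1$. Then $J_2$ is affine on $[A_1,A_2]$, and
\begin{align*}
 J_1(A)&=\frac{(1-\lambda\beta)\bigl(1-(1-\lambda\beta)A\bigr)_+}{4\lambda\beta}
   &&\text{for }A\ge A_1,\\
 J_2(A)&=\frac{(\lambda-\beta)\bigl(1-|\lambda-\beta|A\bigr)_+}{4\beta}
   &&\text{for }A\ge A_2.
\end{align*}
So $J_1+J_2$ is convex on $[A_1,A_2]$, and for $A\ge A_2$ it is at most
\[
 T:=J_1(A_2)+J_2(A_2)_+
  =\frac{(1-\lambda\beta)\bigl((1+\beta)\lambda-(1-\beta)\bigr)_+}
        {4\lambda\beta(\lambda+\beta)}
   +\frac{(\lambda-\beta)_+}{2(\lambda+\beta)}.
\]
As \eqref{eq:goal} is already known at $A_1$, it suffices to check that
$T\le\kappa$.

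If $\lambda\le\kappa$, then $T=0$.

If $\kappa<\lambda\le\beta$, then $1-\lambda\beta<1-\beta^2/2<0.85$.
Moreover, the function
$0.7\lambda(\lambda+\beta)-(1+\beta)\lambda+(1-\beta)$ decreases on
$[0,\beta]$, and at $\beta$ it equals $1.4\beta^2-(1-\beta)>0$. Hence
$T\le0.85\cdot0.7/(4\beta)<0.27<\kappa$.

If $\beta<\lambda\le1$, expansion gives
\[
 \kappa-T=\frac{1-\beta}{1+\beta}\cdot
  \frac{(1-\lambda)\bigl(1+\beta-\beta(3-\beta)\lambda\bigr)}
       {4\lambda\beta(\lambda+\beta)},
\]
which is nonnegative because $1+\beta-\beta(3-\beta)=(1-\beta)^2$.
This completes the proof of Theorem~\ref{thm:squares}.

\section{Proof of Lemma~\ref{lem:heavy}}\label{sec:heavy}

The lines close to a given line $\ell$ form a small planar window. In this
window, each copy of $C$ near $\ell$ blocks a subset of a thin plank, whose
direction is determined by the position of the copy along $\ell$. If $\ell$ is
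not heavy, we choose coordinates in which the density of the planks is split
between the two dimensions so that each receives less than $1$. A local form of
the maximization in Bang's proof of the plank theorem~\cite{Bang} then
produces many uncovered points.

The coordinates come from the next lemma. It is a version of the conformal
barycentre of Douady and Earle~\cite{DE}.

\begin{lemma}\label{lem:isotropic}
Let $0<\eta<1$, and let $\rho$ be a compactly supported measure on $\R$ with
$|\rho|\le2-\eta$ and no atom of mass greater than $1-\eta$. Then there are
$\alpha\in\R$ and $\gamma>0$ such that the vectors $a_s=(s-\alpha,\gamma)$
satisfy
\[
 \int\frac{\ip{a_s}z^2}{|a_s|^2}\dd\rho(s)\le\Bigl(1-\frac\eta2\Bigr)|z|^2
 \qquad\text{for all }z\in\R^2.
\]
\end{lemma}

\begin{proof}
By adding a compactly supported measure without atoms, we may assume that
$|\rho|=M:=2-\eta$. As $1-\eta<M/2$, there are $\delta>0$ and $M'<M/2$ such
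that every interval of length $2\delta$ has mass at most $M'$. Consider
\[
 V(\alpha,\gamma)=\int\log\frac{(s-\alpha)^2+\gamma^2}{\gamma}\dd\rho(s).
\]
The integrand is always at least $\log\gamma$, and it is at least
$\log(\delta^2/\gamma)$ when $|s-\alpha|\ge\delta$. So for $\gamma\le1$ we have
$V\ge(M-2M')\log(1/\gamma)-O(1)$, uniformly in $\alpha$. The integrand is also
at least $\log|a_s|$, so $V\to\infty$ as $|(\alpha,\gamma)|\to\infty$.
Thus $V$ attains its minimum. With $(n_1,n_2)=a_s/|a_s|$, the vanishing of the
two partial derivatives reads $\int n_1n_2\dd\rho=0$ and
$\int n_2^2\dd\rho=M/2$. Then also $\int n_1^2\dd\rho=M/2$, and the integral in
the statement equals $\frac M2|z|^2$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:heavy}]
Fix $0<\eta<1$. Let $S$ be the set of regular lines $\ell$ that meet the
interior of $K$, have $|\nu_\ell|\le2-\eta$, and carry no atom of mass greater
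than $1-\eta$. It is enough to show that $S$ is a null set.

\medskip\noindent\emph{Removing distant copies.}
Let $R$ be large, and let $\varphi\colon\R^2\to[0,1]$ be continuous, compactly
supported, and equal to $1$ on $\{|x|\le R\}$. Replace each
$p+dC\in\mathcal B_k$ by $p+\varphi(p)dC$, discarding it if $\varphi(p)=0$, and
call the new family $\mathcal B_k'$. Let $\chi_k$ be the indicator function of
the set of lines that meet $K$ and no member of $\mathcal B_k'$.
Such a line meets some $p+dC\in\mathcal B_k$ with $|p|>R$, and the lines
meeting both this copy and $K$ have measure $O(d/R)$. So
$\int\chi_k=O(1/R)$, uniformly in $k$. Along a subsequence, $\chi_k$ has a
weak-$*$ limit $\chi\ge0$ in $L^\infty$, and $\int\chi=O(1/R)$. We shall prove
that
\begin{equation}\label{eq:density}
 \chi\ge(\eta/40)^2\quad\text{almost everywhere on }S.
\end{equation}
Then $S$ has measure $O(1/(\eta^2R))$, and the lemma follows as $R\to\infty$.

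\medskip\noindent\emph{The window.}
Fix $\ell=\ell(u,t)\in S$ with $u\in U$, and a unit vector $v\perp u$.
Apply Lemma~\ref{lem:isotropic} to the image of $\varphi\nu_\ell$ under
$x\mapsto\ip xv$. Put $y(x)=\ip xu-t$ and $a(x)=(\ip xv-\alpha,\gamma)$.
The lines
\[
 \ell_z=\{x:y(x)=\ip{a(x)}z\},\qquad z=(z_1,z_2),
\]
parametrize a neighbourhood of $\ell=\ell_0$ smoothly, and $\ell_z$ has normal
$u-z_1v$. Let $\sigma=1+\eta/4$. We consider only $|z|\le r$, where $r$ is so
small that all these lines meet $K$ and satisfy $\|u-z_1v\|<\sigma$.

To each member $p_i+d_iC$ of $\mathcal B_k'$ associate the line
$L_i=\{z:\ip{a(p_i)}z=y(p_i)\}$ and the width $w_i=\sigma d_i/|a(p_i)|$.
If $\dist(z,L_i)\ge w_i/2$, then $\ell_z$ misses this member. Define
\begin{align*}
 \Phi_k(z)&=\sum_i\frac{w_i}2\dist(z,L_i)-\frac{|z|^2}2\\
 &=\frac\sigma2\int\frac{|y(x)-\ip{a(x)}z|}{|a(x)|^2}\,\varphi(x)\dd\mu_k(x)
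   -\frac{|z|^2}2 .
\end{align*}
These functions converge, uniformly on bounded sets, to the function $\Phi$
given by the second formula with $\mu$ in place of $\mu_k$.

\medskip\noindent\emph{Expansion of $\Phi$ at the origin.}
Let $\Delta(y,s)=|y-s|-|y|+s\sgn y$. This function is positively homogeneous
of degree $1$, vanishes for $|y|>|s|$, is continuous where $y\ne0$, and
satisfies $\int\Delta(y,s)\dd y=s^2$. For a suitable vector $c_0$,
\[
 \Phi(z)=\Phi(0)+\ip{c_0}z+\frac\sigma2G(z)-\frac{|z|^2}2,\qquad
 G(z)=\int\frac{\Delta(y,\ip az)}{|a|^2}\,\varphi\dd\mu .
\]
Formula \eqref{eq:slice} extends to bounded test functions whose
discontinuities form a null set for the measure on its right-hand side.
Therefore, for each $z$,
\[
 \lim_{\xi\to0+}\frac{G(\xi z)}{\xi^2}
 =\int\frac{\ip az^2}{|a|^2}\,\varphi\dd\nu_\ell
 \le\Bigl(1-\frac\eta2\Bigr)|z|^2 .
\]
As $G$ is convex, the convergence is uniform on the unit circle.
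Since $\sigma(1-\eta/2)\le1-\eta/4$, for all sufficiently small $r$ we have
\begin{equation}\label{eq:concave}
 \Phi(z)-\ip{c_0}z\le\Phi(0)-\frac\eta{10}|z|^2\qquad\text{for }|z|\le r.
\end{equation}

\medskip\noindent\emph{Finding unblocked lines.}
Fix such an $r$. For $|c|\le\eta r/40$, let $z$ maximize
$\Theta(z)=\Phi_k(z)+\ip{c-c_0}z$ over the disc of radius $r$.
By \eqref{eq:concave}, the limit of $\Theta$ as $k\to\infty$ is at most
$\Phi(0)-\eta r^2/80$ on the annulus between the radii $r/2$ and $r$.
Hence for all large $k$, independently of $c$, we have $|z|<r/2$.
We may also assume that all $w_i<r/2$.

Let $D_i$ be the signed distance from $L_i$, with the sign chosen so that
$D_i(z)\ge0$, and let $n_i$ be its gradient. The quadratic function
\[
 Q(z')=\sum_i\frac{w_i}2D_i(z')-\frac{|z'|^2}2+\ip{c-c_0}{z'}
\]
satisfies $Q\le\Theta$, with equality at $z$. So $z$ is a local maximum of
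$Q$, whence $Q(z')=Q(z)-|z'-z|^2/2$ and
\begin{equation}\label{eq:translate}
 c=z+c_0-\sum_i\frac{w_i}2\,n_i .
\end{equation}
For a given $i$, take $z'=z-w_in_i$, which lies in the disc of radius $r$.
Then
\[
 \Theta(z)\ge\Theta(z')\ge Q(z')-w_iD_i(z')
 =\Theta(z)-\frac{w_i^2}2+w_i\bigl(w_i-D_i(z)\bigr).
\]
Thus $D_i(z)\ge w_i/2$ for every $i$, and so $\chi_k(\ell_z)=1$.

The right-hand side of \eqref{eq:translate} defines a map that is a
translation on each open cell of the arrangement of the lines $L_i$, so it does
not increase area. We have shown that it maps a subset of
$\{|z|\le r:\chi_k(\ell_z)=1\}$ onto the disc of radius $\eta r/40$.
Letting $k\to\infty$, we see that the average of $\chi(\ell_z)$ over
$|z|\le r$ is at least $(\eta/40)^2$. This holds for all small $r$, so
\eqref{eq:density} holds at every Lebesgue point of $\chi$ in $S$. \qed
\end{proof}

\section{Proof of Lemma~\ref{lem:atoms}}\label{sec:atoms}

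Criteria for rectifiability in terms of atomic slices have been obtained by
Tasso~\cite{Tasso}. We give a direct proof of the planar statement that we
need. It adapts two steps from the classical proof of the
Besicovitch--Federer projection theorem; compare
\cite[Chapters 15 and 18]{Mattila}. Multiplying $u$ by a positive constant
divides both sides of the asserted formula by that constant, so we may take $U$
to be the unit circle.

Among the countable unions of rotated Lipschitz graphs, choose a set $\Gamma$
of maximum $\mu$-measure. By the Lebesgue decomposition, $\mu|_\Gamma$ is the
sum of a measure $f\Hone|_E$, with $f>0$ on $E$, and a measure carried by a set
$Z\subseteq\Gamma\setminus E$ with $\Hone(Z)=0$. Fix $u$. By the area formula
and \eqref{eq:disint}, for almost every $t$ the restriction of
$\nu_{\ell(u,t)}$ to $E$ consists of atoms of mass $f(x)/|\ip{\tau(x)}u|$ at
the points of $E\cap\ell(u,t)$. Again by the area formula, the exceptional
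lines contain only a null set of points of $E$ with $\ip{\tau(x)}u\ne0$.
Also $|Z(u)|=0$, so $\mu(Z\cap R_u)=0$. This proves the formula on $\Gamma$.

We now describe lines through $x$ by their direction $\theta\in\R/\pi\mathbb Z$
and write $m(x,\theta)$. Suppose, for a contradiction, that for some $\rho>0$
the set
\[
 P=\{(x,\theta):x\notin\Gamma,\ m(x,\theta)\ge\rho\}
\]
has positive measure with respect to $\mu\times\mathrm d\theta$.
Put $\eta=\rho/200$. Let $X(x,\theta,r,s)$ be the double sector of all
$x'\ne x$ such that $|x'-x|\le r$ and the line $xx'$ has direction within $s$
of $\theta$.

\medskip\noindent\emph{Thin sectors have little mass.}
We claim that for almost every $(x,\theta)\in P$ there is $\delta>0$ such that
\begin{equation}\label{eq:sector}
 \mu\bigl(X(x,\theta,r,s)\bigr)\le8\eta rs
 \qquad\text{for all }0<r,s<\delta.
\end{equation}
Fix $x$. For a positive integer $j$, let $F_j$ be the set of directions of the
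regular lines $\ell$ through $x$ for which
\begin{gather}
 \mu\{x':\dist(x',\ell)\le w\}\le jw\quad\text{for all }w>0,
   \label{eq:strip}\\
 \nu_\ell\{x':0<|x'-x|\le1/j\}\le\eta. \label{eq:punctured}
\end{gather}
The direction of every regular line through $x$ belongs to some $F_j$. So it
suffices to prove \eqref{eq:sector} when $\theta$ is a density point of a closed
set $F\subseteq F_j$. For $r\le1/j$, define a measure on directions by
\[
 \Psi_r(I)=\frac1r\,\mu\{x':r/2<|x'-x|\le r,\
   \text{the direction of $xx'$ is in }I\}.
\]
If the closure of an arc $I$ meets $F$, then $\Psi_r(I)\le j|I|$ by
\eqref{eq:strip}. By \eqref{eq:slice} and \eqref{eq:punctured}, the upper
symmetric derivative of $\Psi_r$ is at most $\eta$ at every point of $F$.
Hence $\Psi_r(I\cap F)\le\eta|I|$ for every arc $I$
\cite[Lemma 2.13]{Mattila}. Now let $I=[\theta-s,\theta+s]$. Each component of
$I\setminus F$ has an endpoint in $F$, so
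\[
 \Psi_r(I)\le\eta|I|+j|I\setminus F|\le4\eta s
\]
for all small $s$, uniformly in $r\le1/j$. Summation over the radii
$r,r/2,r/4,\ldots$ gives \eqref{eq:sector}.

\medskip\noindent\emph{Thin sectors are empty.}
By Fubini's theorem there are a direction $\theta$, a number $0<\delta<1$, and
a compact set $A$ of diameter less than $\delta/3$ with $\mu(A)>0$, such that
$(x,\theta)\in P$ and \eqref{eq:sector} holds for all $x\in A$.
Take $\theta$ to be horizontal. Every horizontal line $\ell$ that meets $A$ is
regular and has $\nu_\ell(A)\ge\rho$. By \eqref{eq:disint}, $\mu$-almost every
$x\in A$ projects to a density point of the projection of $A$ on the vertical
axis, and consequently
\begin{equation}\label{eq:lower}
 \mu\{x'\in A:|x_2'-x_2|\le w\}\ge\rho w\qquad\text{for all small }w>0.
\end{equation}

Fix such an $x$ and a small $s<\delta/4$. Suppose that the cone
$|x_2'-x_2|\le s|x_1'-x_1|$ contains a point of $A$ other than $x$. Choose
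such a point $x^*$ for which $h=|x_1^*-x_1|$ is largest.
Every $x'\in A$ with $|x_2'-x_2|\le sh$ has $|x_1'-x_1|\le h$, by the choice
of $x^*$. So its horizontal distance from one of $x$ and $x^*$ is between $h/2$
and $2h$, while its vertical distance from each is at most $2sh$. It
therefore lies in $X(x,\theta,3h,4s)\cup X(x^*,\theta,3h,4s)$.
As $h<1$, we may apply \eqref{eq:lower} with $w=sh$ when $s$ is small. Together
with \eqref{eq:sector}, this yields
\[
 \rho sh\le2\cdot8\eta\cdot3h\cdot4s=192\,\eta sh,
\]
contrary to the choice of $\eta$.

Thus, for some $s>0$, the points $x\in A$ whose cone contains no other point of
$A$ form a set of positive $\mu$-measure. Any two of them satisfy
$|x_1-x_1'|\le|x_2-x_2'|/s$, so this set lies on a Lipschitz graph. It is
disjoint from $\Gamma$, which contradicts the choice of $\Gamma$ and proves
Lemma~\ref{lem:atoms}.

\section{Goalies on the boundary}

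We close with a restricted problem for which Lemma~\ref{lem:heavy} loses
nothing. Let $N_0(\varepsilon)$ be the least number of discs of radius
$\varepsilon$ that block the disc of radius $1$ and have their centres on its
boundary. The construction below is a discrete relative of the venetian blinds
that Asimov and Gerver~\cite{AG} use to block a ball.

\begin{proposition}
$\varepsilon N_0(\varepsilon)\to1+\pi/2$ as $\varepsilon\to0$.
\end{proposition}

\begin{proof}
Let $f_0$ equal $1$ on the lower half of the circle and $|x_1|$ on the upper
half. Its integral is $\pi+2$. If $x$ is the lower endpoint of a chord $xx'$,
then $|x-x'|/2\le f_0(x)$; the left-hand side is the sine of the angle between
the chord and the circle. Fix $\eta>0$ and place centres along the circle with
density $(f_0+\eta)/(2\varepsilon)$. For small $\varepsilon$, some centre is at
arc distance $s\le\varepsilon/(f_0(x)+\eta/2)$ from $x$, and its distance from
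the line $xx'$ is at most $sf_0(x)+s^2/2\le\varepsilon$. The same holds for
tangent lines. Letting $\eta\to0$ gives the upper bound.

Conversely, let $\mu$ be a limit measure of such families, and let $f$ be the
density of its absolutely continuous part on the circle. For almost every chord
$xx'$, the slice consists of the masses $2f(x)/|x-x'|$ at $x$ and
$2f(x')/|x-x'|$ at $x'$. By Lemma~\ref{lem:heavy}, one of them is at least $1$.
So for $0<s<1$, the set $Y$ of density points of $\{f<s\}$ has diameter at most
$2s$. If $Y$ is nonempty, the points at arc distance less than
$\pi-2\arcsin s$ from $-Y$ form a set disjoint from $Y$, of length at least
$\Hone(Y)+2(\pi-2\arcsin s)$. Hence $\Hone(Y)\le2\arcsin s$, and
\[
 |\mu|\ge\int f\dd\Hone\ge\int_0^1(2\pi-2\arcsin s)\dd s=\pi+2 .
\]
Since each disc has size $2\varepsilon$, this is the required lower bound. \qed
\end{proof}

Without the restriction on the centres, we do not know whether
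$\liminf\varepsilon N(\varepsilon)\ge2$. Discs can be strung along curves, so
an affirmative answer would imply that every finite system of curves blocking
the unit disc has length at least $4$.

\end{document}
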